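# Hopf fibres are not always the thickest Hopf link

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kusner conjectured that the thickest $n$-component link in the round 3-sphere consists of the Hopf fibres over an optimal packing of $n$ discs on the 2-sphere. We disprove this, even within the isotopy class of the fibres, by an explicit link of five components. In the positive direction, the conjectured bound holds in that class for three components, for any number of round circles, and asymptotically as $n\to\infty$. The case of three components rests on a Möbius invariant fact: some round circle meets the link in six points, in the order $ABCABC$.

---

Let $L$ be a smooth link in the unit sphere $S^3\subset\mathbf R^4=\mathbf C^2$. Its *thickness* $\tau(L)$ is its normal injectivity radius. Equivalently, it is the largest $\tau\le\pi/2$ for which no open geodesic ball of radius $\tau$ tangent to $L$ meets $L$, that is,
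$$\frac{\nu\cdot y}{1-x\cdot y}\le\cot\tau \tag{1}$$
for all $x\ne y$ in $L$ and all unit normals $\nu$ to $L$ in $S^3$ at $x$. Thus stereographic projection from any point of $L$ puts the link inside a cylinder of radius $\cot\tau$.

The fibres $\{e^{it}z\}$ of the Hopf map $S^3\to S^2$ are great circles, any two of which have linking number $1$. The distance between two fibres is half the distance between their images on the unit 2-sphere. Let $r_n$ be the largest common radius of $n$ disjoint open discs on $S^2$; finding it is the Tammes problem. The fibres over the centres of these discs form a link of thickness $r_n/2$. For example,
$$r_2/2=\pi/4,\qquad r_3/2=\pi/6,\qquad r_5/2=\pi/8.$$

Kusner [K] proved that no nontrivial link is thicker than $\pi/4$, and conjectured that $r_n/2$ bounds the thickness of links with $n$ components. Some linking hypothesis is needed, since trivial links can have thickness of order $n^{-1/3}$, whereas $r_n$ has order $n^{-1/2}$. We use the most restrictive one. Say that a link has *Hopf type* if it is isotopic to a union of Hopf fibres, and let $\tau_n$ be the supremum of thickness over $n$-component links of Hopf type. The conjecture then says that $\tau_n=r_n/2$. Even in this form it is false.

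**Theorem A.** *There is a smooth five-component link of Hopf type with thickness greater than $\pi/8$. Hence $\tau_5>r_5/2$.*

The first case left open in [K], however, is true.

**Theorem B.** *Suppose that the pairwise linking numbers of a three-component link are all $\pm1$. Then two of its components are at distance at most $\pi/3$. In particular $\tau_3=r_3/2=\pi/6$.*

This follows from a statement that involves no metric. It is proved at the end of the paper.

**Six Point Property.** *Let $A\cup B\cup C$ be a smooth link with all pairwise linking numbers $\pm1$. Then some round circle contains six distinct points which lie, in cyclic order, on $A,B,C,A,B,C$.*

Two further results limit the ways in which the conjecture can fail. A counterexample must have a component that is not round, and its relative gain is small when $n$ is large.

**Theorem C.** *Let $L$ consist of $n\ge2$ oriented round circles, not necessarily great, with all pairwise linking numbers $+1$. Then $\tau(L)\le r_n/2$.*

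**Theorem D.** *Let $L_n$ be oriented $n$-component links with all pairwise linking numbers positive. Then*
$$\limsup_{n\to\infty}\ n\,\tau(L_n)^2\le\pi/\sqrt{12}.$$
*Consequently $\tau_n/(r_n/2)\to1$.*

We do not determine $\tau_5$, nor do we decide whether $\tau_n=r_n/2$ for $n=4$ or for any given $n\ge6$.

Several of our methods have precedents. Theorem A comes from a first-order deformation that opens all contacts at once, the kind of motion considered in the criticality theory of [CFKSW]. Secant lines were used to bound ropelength in [DDS]. Viro [V] counted, with signs, the circles meeting six disjoint curves in a given order. Here each of three curves is met twice, and we count modulo 2 after dividing by the resulting symmetry. Theorem C combines the passage from linked round circles to great circles, discussed by Walsh (see [P, Chapter 9]), with the description of great circles by $S^2\times S^2$ used in [GW]. Theorem D uses Arnold's bound for helicity in terms of energy [AK, Chapter III].

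We record some elementary facts about thickness. By (1) and Taylor's formula, it is continuous in the $C^2$ topology on links. For disjoint links,
$$\tau(L'\cup L'')=\min\{\tau(L'),\ \tau(L''),\ \tfrac12\operatorname{dist}(L',L'')\}. \tag{2}$$
Indeed, for points at distance $d$ the left side of (1) is at most $\cot(d/2)$, and this value is attained at a closest pair.

Now let $0<\tau\le\tau(L)$. A closed ball of radius less than $\tau$ meets $L$ in an arc, a point, or not at all. This holds because at most one normal geodesic of length less than $\tau$ joins $L$ to its centre. Also, for any ball $B_r$ of radius $r\ge\tau$,
$$\tau^2\operatorname{length}(L\cap B_r)\le Cr^3. \tag{3}$$
To see this, note that the normal discs of radius $\tau$ over $L\cap B_r$ are disjoint, lie in $B_{2r}$, and fill a volume of $\pi\sin^2\tau$ per unit length.

**Proof of Theorem A.** Five vectors in $\mathbf R^3$ cannot be pairwise obtuse, while five vertices of a regular octahedron are at mutual distance at least $\pi/2$. This confirms that $r_5=\pi/4$.

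We deform the fibres over the two poles and three equally spaced points of the equator, using two small parameters $\eta,\varepsilon\ge0$. Put
$$a(s)=-e^{2is}-\eta e^{-is},$$
$$P(s)=\frac{(e^{is},\ \varepsilon a(s))}{\sqrt{1+\varepsilon^2|a(s)|^2}},\qquad 
Q(t)=\frac{(\varepsilon e^{2it},\ e^{it})}{\sqrt{1+\varepsilon^2}}.$$
Then $P(s)\cdot Q(t)=\varepsilon f(s,t)+O(\varepsilon^3)$, where
$$f(s,t)=\cos(s-2t)-\cos(2s-t)-\eta\cos(s+t).$$
In the coordinates $s=u+v$, $t=u-v$, this becomes
$$f=2\sin u\,\sin3v-\eta\cos2u.$$

For $k=0,1,2$ and $u\in\mathbf R/2\pi\mathbf Z$, define
$$v_k(u)=\frac{2\pi k}{3}-\frac13\arcsin(\eta\sin u),\qquad s_k=u+v_k(u),\qquad t_k=u-v_k(u).$$
Since $\sin3v_k=-\eta\sin u$, we obtain the identity
$$f(s_k,t_k)=-2\eta\sin^2u-\eta\cos2u=-\eta. \tag{4}$$
Let $M_k(u)$ be the spherical midpoint of $P(s_k)$ and $Q(t_k)$:
$$M_k(u)=\frac{P(s_k)+Q(t_k)}{|P(s_k)+Q(t_k)|}.$$
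Our link is $L=P\cup Q\cup M_0\cup M_1\cup M_2$.

When $\eta=\varepsilon=0$, all five curves are Hopf fibres, and
$$M_k(u)=e^{iu}\,(e^{2\pi ik/3},e^{-2\pi ik/3})/\sqrt2.$$
The sublink $P\cup Q$ then has thickness $\pi/4$. The curves $M_k$ are at mutual distance $\pi/3$, so their union has thickness $\pi/6$. All the curves depend smoothly on $(\eta,\varepsilon)$. Hence, for all sufficiently small parameters, $L$ has Hopf type and both sublinks have thickness greater than $\pi/7$. Fix such an $\eta>0$. By (2), it remains to compute the distance between the two sublinks as $\varepsilon\to0$.

For given $k$ and $u$, put $\varphi(\sigma)=M_k(u)\cdot P(\sigma)$. At $\varepsilon=0$ this equals $\cos(\sigma-s_k)/\sqrt2$, which has a unique, nondegenerate maximum at $s_k$. For small $\varepsilon$, the function $\varphi$ changes by $O(\varepsilon)$ in $C^2$, uniformly in $u$. Its maximum is therefore attained at $s_k+O(\varepsilon)$ and equals $\varphi(s_k)+O(\varepsilon^2)$. By (4),
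$$\varphi(s_k)=\sqrt{\frac{1+P(s_k)\cdot Q(t_k)}2}=\frac1{\sqrt2}\Big(1-\frac{\eta\varepsilon}2\Big)+O(\varepsilon^2).$$
It follows that, uniformly in $u$,
$$\operatorname{dist}(M_k(u),P)=\frac\pi4+\frac{\eta\varepsilon}2+O(\varepsilon^2).$$
The same argument applies with $Q$ in place of $P$. Thus
$$\tau(L)=\frac\pi8+\frac{\eta\varepsilon}4+O(\varepsilon^2),$$
which exceeds $\pi/8$ for small $\varepsilon>0$. ∎

**Proof of Theorem B.** The circle supplied by the Six Point Property has length at most $2\pi$. The six points cut it into six arcs, each joining different components, and one of these has length at most $\pi/3$. By (2), the thickness is at most $\pi/6$. The fibres over three equally spaced points of the equator attain this value. ∎

**Proof of Theorem C.** Let $d$ be the least distance between components. Write the $i$th circle as $S^3\cap\Pi_i$, where $\Pi_i$ is an oriented affine plane. The linking number of two of the circles is the intersection number of the flat discs they bound in the 4-ball. These discs therefore meet. They cannot share a chord, because the circles are disjoint. So $\Pi_i$ and $\Pi_j$ meet transversally and positively at one interior point of the ball.

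Let $0<\theta\le\theta'\le\pi/2$ be the principal angles between these planes. Through their common point, draw a chord in each plane so that the two chords meet at angle $\theta$. They span a plane that cuts $S^3$ in a circle of radius at most 1. By the theorem on the angle between intersecting chords, the two arcs facing the angles $\theta$ have total length at most $2\theta$. Each joins the $i$th component to the $j$th. Hence $d\le\theta$.

Let $\xi_i\in\Lambda^2\mathbf R^4$ be the unit bivector of $\Pi_i$. Since $\xi_i\wedge\xi_i=0$, we can write $\xi_i=(p_i+q_i)/\sqrt2$, with $p_i$ self-dual, $q_i$ anti-self-dual, and both of unit length. We have
$$\langle\xi_i,\xi_j\rangle=\pm\cos\theta\cos\theta',\qquad 
\langle\xi_i,*\xi_j\rangle=\sin\theta\sin\theta',$$
where positivity of the intersection fixes the second sign. Therefore
$$\langle q_i,q_j\rangle=\langle\xi_i,\xi_j\rangle-\langle\xi_i,*\xi_j\rangle\le\cos(\theta+\theta')\le\cos2d.$$
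The $q_i$ are thus $n$ points of a unit 2-sphere at mutual distance at least $2d$. So $d\le r_n$, and (2) finishes the proof. ∎

**Proof of Theorem D.** We use two classical results.

The first is Thue's theorem that the densest packing of congruent discs in the plane has density $\pi/\sqrt{12}$ (see [F]). Applied in small, nearly flat cells of $S^2$, it gives $nr_n^2\to4\pi/\sqrt{12}$. The last assertion of the theorem thus follows from the first. In the same way, for every Lipschitz function $\varphi\ge0$ and every $2\tau$-separated set $Y\subset S^2$,
$$\tau^2\sum_{y\in Y}\varphi(y)\le\frac1{\sqrt{12}}\int_{S^2}\varphi+o(1)\qquad(\tau\to0). \tag{5}$$
The error is uniform in $Y$, and in $\varphi$ of bounded Lipschitz norm.

The second is the Gauss integral on $S^3$ (see [AK, DG]). There is a bilinear kernel $G(x,y)$, continuous off the diagonal and of size $O(\operatorname{dist}(x,y)^{-2})$, whose integral over two disjoint oriented closed curves is their linking number. For a bounded divergence-free field $X$,
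$$\iint G(x,y)\big(X(x),X(y)\big)=\langle X,\operatorname{curl}^{-1}X\rangle\le\tfrac12\|X\|_{L^2}^2. \tag{6}$$
The inequality holds because the eigenvalues of curl on divergence-free fields are $\pm2,\pm3,\dots$.

Write $\tau=\tau(L_n)$, and suppose that $n\tau^2\ge c>0$ along a subsequence. We must show that $c\le\pi/\sqrt{12}$. Open balls of radius $\tau$ centred on different components are disjoint, so $n\tau^3\le C$ and $\tau\to0$.

By (3), the total length is $O(n)$. Fix $0<\delta<1$. After discarding at most $\delta n$ components, we are left with a link $L_n'$ of $m\ge(1-\delta)n$ components, each of length at most a constant $\ell$ independent of $n$. Let $T$ be its unit tangent, and consider the vector measures $X_n=\tau^2T\,ds$ on $L_n'$. By (3), a subsequence converges weakly to a bounded vector field $X$. It is divergence-free because the curves are closed.

We claim that
$$|X|\le1/\sqrt{12}\quad\text{almost everywhere.} \tag{7}$$
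Let $\theta=\arg z_1$, whose level sets are totally geodesic hemispheres. Let $\varphi\ge0$ be smooth and supported away from $\{z_1=0\}$. Almost every level set $H$ is transverse to $L_n'$.

Call a positive crossing $x\in H\cap\operatorname{supp}\varphi$ *cancelled* if the oriented arc leaving $x$ returns to $H$ before it leaves the ball of radius $2\tau$ about $x$. For small $\tau$, the first return is a negative crossing, and different cancelled crossings have different first returns. Two positive crossings at distance less than $2\tau$ lie in a ball of radius less than $\tau$. They are therefore joined by an arc of the link in that ball, and the earlier one is cancelled. So the uncancelled positive crossings are $2\tau$-separated, and (5) gives
$$\tau^2\sum_{x\in L_n'\cap H}\operatorname{sign}(x)\varphi(x)\le\frac1{\sqrt{12}}\int_H\varphi+o(1)+2\tau^3\operatorname{Lip}(\varphi)\,\#(L_n'\cap H\cap\operatorname{supp}\varphi).$$
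Integrate in $\theta$. The last term contributes $O(\tau)$, by (3). In the limit, the coarea formula yields
$$\int\varphi\,X\cdot\nabla\theta\le\frac1{\sqrt{12}}\int\varphi\,|\nabla\theta|.$$
Thus $X\cdot\nabla\theta/|\nabla\theta|\le1/\sqrt{12}$ almost everywhere. Repeating this for a countable dense set of orthonormal coordinate systems proves (7).

Next, the sum of the linking numbers over ordered pairs of distinct components is at least $m(m-1)$. Multiply this sum by $\tau^4$ and express it by the Gauss integral. Split the kernel using a continuous cutoff $0\le\chi_\rho\le1$ that vanishes at distances up to $\rho$ and equals 1 at distances beyond $2\rho$.

Distinct components are at least $2\tau$ apart. Summing (3) over dyadic shells therefore shows that $(1-\chi_\rho)G$ contributes $O(\rho)$, uniformly in $n$. In the integral of $\chi_\rho G$ we may also include pairs of points on the same component, at a cost of $O(\rho^{-2}\ell^2n\tau^4)$, which tends to zero. Letting $n\to\infty$, we obtain
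$$(1-\delta)^2c^2\le\iint\chi_\rho\,G(X,X)+O(\rho).$$
Now let $\rho\to0$. Since $S^3$ has volume $2\pi^2$, (6) and (7) give $(1-\delta)^2c^2\le\pi^2/12$. Finally let $\delta\to0$. ∎

**Proof of the Six Point Property.** Let $U\subset(S^3)^6$ be the open set of sextuples in which $x_i\ne x_j$ whenever $i\not\equiv j\pmod3$. Let $\sigma$ be the involution of $U$ that shifts the indices by 3 modulo 6. Let $Z\subset U$ consist of the sextuples of distinct points lying on a round circle in the given cyclic order, in either direction. Then $\sigma$ preserves $Z$ and acts freely on it.

The set $Z$ is Möbius invariant. Once $x_1$ is sent to infinity, its definition says that $x_3,x_4,x_5$ lie in this order in the interior of the segment $[x_2,x_6]$. Hence $Z$ is a smooth submanifold of codimension 6.

Moreover, $Z$ is closed in $U$. If a sequence in $Z$ converges in $U$, the limits of $x_1,x_2,x_3$ are distinct, so the circles converge to a circle. Consecutive points have distinct limits, so none of the six arcs collapses. The limit therefore lies in $Z$.

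Any three smooth maps $A,B,C\colon S^1\to S^3$ with disjoint images define a map
$$F\colon(S^1)^6\to U,\qquad F(t)=\big(A(t_1),B(t_2),C(t_3),A(t_4),B(t_5),C(t_6)\big),$$
which commutes with the shift $\sigma$. We must show that $F$ meets $Z$.

We first examine a model link. Take three distinct complex lines $V_A,V_B,V_C\subset\mathbf C^2$ and a small vector $w\notin V_C$. The planes $V_A$, $V_B$ and $V_C+w$ cut $S^3$ in a link of Hopf type. They meet pairwise in three interior points of the ball,
$$p_{AB}=0,\qquad p_{AC}\in V_A\setminus\{0\},\qquad p_{BC}\in V_B\setminus\{0\},$$
which are not collinear.

For a point of $Z$, the chords $[x_1,x_4]$, $[x_2,x_5]$ and $[x_3,x_6]$ cross pairwise. If the point is in the image of the model map $F_0$, these chords lie in the three planes. They must therefore be the extended sides of the triangle $p_{AB}p_{AC}p_{BC}$. Conversely, the extended sides are three pairwise crossing chords of one disc, so their endpoints occur in the order $ABCABC$. Only the choice of $x_1$ among two endpoints remains. Thus $F_0^{-1}(Z)$ is a single orbit of $\sigma$.

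This intersection is transverse. Since $F_0$ is an embedding and the dimensions are complementary, it suffices to show that a vector $(\dot x_i)$ tangent both to $Z$ and to the image of $F_0$ vanishes. On $Z$, the crossing point
$$q_{AB}=(1-\lambda)x_1+\lambda x_4$$
of the first two chords is a smooth function, as is $\lambda$. Its derivative along our vector is
$$\dot q_{AB}=(1-\lambda)\dot x_1+\lambda\dot x_4+\dot\lambda\,(x_4-x_1)\in V_A.$$
Computing with the second chord gives $\dot q_{AB}\in V_B$, so $\dot q_{AB}=0$. Likewise $\dot q_{AC}=\dot q_{BC}=0$. Each chord thus passes through two distinct points that are stationary to first order, and so each $\dot x_i$ is parallel to its chord. But $\dot x_i$ is tangent to $S^3$, while the chord is transverse to $S^3$. Hence every $\dot x_i$ is zero.

Now consider the given link. After reversing orientations of components and, if necessary, reflecting $S^3$, we may assume that all three linking numbers are $+1$. Milnor [M, §5] proved that three-component links are classified up to link homotopy by their pairwise linking numbers and a triple linking number, defined modulo the greatest common divisor of the former. That divisor is 1 here. So there is a smooth homotopy from the model to our link during which different components stay disjoint. It gives an equivariant map $\Phi\colon(S^1)^6\times[0,1]\to U$ joining $F_0$ to $F$.

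Suppose that $F$ misses $Z$. Let $U_0$ be the complement of the fixed set of $\sigma$ in $U$, and let $W=\Phi^{-1}(U_0)$. The involution acts freely on both, so $\Phi$ descends to a smooth map
$$\bar\Phi\colon W/\sigma\to U_0/\sigma$$
from a 7-manifold with boundary. The preimage of $Z/\sigma$ is compact, because $Z$ is closed in $U$ and contained in $U_0$. On the boundary, $\bar\Phi$ meets $Z/\sigma$ transversally in exactly one point.

Perturb $\bar\Phi$ within a compact neighbourhood of this preimage, keeping it fixed on the boundary, so that it becomes transverse to $Z/\sigma$. The preimage is then a compact 1-manifold with exactly one boundary point, which is impossible. ∎
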